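\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\dep}{\mathit{dep}}
\newcommand{\E}{\mathbf{E}}

\title{Stochastic closest pairs in tree spaces:\\ optimal threshold probabilities and a cubic barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points in a tree space with $t$ vertices, each present independently with a given probability, and let $\kappa$ be the closest-pair distance of the points that are present.
Xue and Li computed a threshold probability $\Pr[\kappa\ge\ell]$ in $O(t+n\log n+\min\{tn,n^2\})$ time, the expectation of $\kappa$ in $O(t+\min\{tn^3,n^4\})$ time, and a $(1+\varepsilon)$-approximation of it in $O(t+\varepsilon^{-1}\min\{tn^2,n^3\})$ time.
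We improve all three bounds.
A threshold probability takes $O(t+n\log n)$ time, which is optimal.
The approximation takes $O(t+\varepsilon^{-1}\log(2/\varepsilon)\,n\log n)$ time, which is optimal for fixed $\varepsilon$.
The exact expectation, and indeed the whole distribution of $\kappa$, takes $O(t+n^3)$ time in general and $O(t+n^{2.69})$ time on a path.
Finally, we show that computing the expectation in $n^{3-\delta}t^{O(1)}$ time would give an exponential speedup over exhaustive search for counting the satisfying assignments of arbitrary Boolean formulas of subexponential size.
\end{abstract}

\section{Introduction}
Geometric data are often unreliable, in that a reported site may not be there at all.
The existential model of uncertainty captures this by letting each point appear at a known location with a known probability, independently of the others.
Quantities such as the length of the minimum spanning tree then become random variables \cite{kcs-mst,hl}, and one wants their statistics without enumerating the exponentially many outcomes.

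For the closest-pair distance, this task is \#P-hard already in the plane \cite{kcs}.
Xue and Li \cite{xl} discovered that it is tractable in a \textit{tree space}, that is, a tree with positive edge lengths whose edges are regarded as segments, under the shortest-path metric $\dist$.
When the tree is about as large as the point set, their algorithms need quadratic time for one probability and quartic time for the expectation.
This paper studies how far these bounds can be lowered.
\smallskip

\noindent
\textbf{Our result.}
Let $S$ be a set of $n$ stochastic points in a tree space with $t$ vertices.
Let $\kappa(S)$ be the closest-pair distance of a realization of $S$, taken to be $0$ if fewer than two points appear, and let $C_{\ge\ell}(S)=\Pr[\kappa(S)\ge\ell]$.
As in \cite{xl}, arithmetic operations and comparisons on reals take unit time.
Our algorithms are deterministic and have the following running times.
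\begin{center}
\small
\begin{tabular}{l|l|ll}
Problem & Xue and Li \cite{xl} & This paper & \\ \hline
$C_{\ge\ell}(S)$ & $O(t+n\log n+\min\{tn,n^2\})$ & $O(t+n\log n)$ & Theorem~\ref{thm:threshold}\\
$\E[\kappa(S)]$ & $O(t+\min\{tn^3,n^4\})$ & $O(t+n^3)$ & Theorem~\ref{thm:exact}\\
$\E[\kappa(S)]$ on a path & $O(t+n^3)$ & $O(t+n^{2.69})$ & Theorem~\ref{thm:path}\\
$\E[\kappa(S)]$ within $1+\varepsilon$ & $O(t+\varepsilon^{-1}\min\{tn^2,n^3\})$ & $O(t+\varepsilon^{-1}\log(2/\varepsilon)\,n\log n)$ & Theorem~\ref{thm:approx}
\end{tabular}
\end{center}
The first bound is optimal for algebraic computation trees, and so is the last for fixed $\varepsilon$.

Since $\kappa(S)$ takes only $O(n^2)$ values, one might hope to compute its expectation in near-quadratic time.
We give evidence that the exponent $3$ is the right one.
An algorithm with running time $n^{3-\delta}t^{O(1)}$ would count the satisfying assignments of any Boolean formula with $m$ variables and size $s$ in $2^{(1-\delta/3)m}(s+m)^{O(1)}$ time (Corollary~\ref{cor:hard}).
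The reduction is unconditional, but the optimality of the cubic bound holds only if no such counting algorithm exists.
We leave open the best dependence on $\varepsilon$ and the best exponent for fixed $t$, and we do not treat the nearest-neighbor problem of \cite{xl}.
The proofs of the lemmas are in Appendix~\ref{app}.
\smallskip

\noindent
\textbf{Related work.}
Kamousi et al.\ \cite{kcs} and Huang and Li \cite{hl} give hardness results and algorithms for stochastic closest pairs in Euclidean and general metric spaces.
For tree spaces, we know of no improvement on \cite{xl}.
The closest later work is by Gawrychowski et al.\ \cite{gkmw}, who find a maximum-weight set of vertices with pairwise distances at least $\ell$ in optimal $O(n\log n)$ time.
We sum over these sets, and we use a product formula where they merge search trees.

The sets in question are the independent sets of a chordal graph.
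These can be counted in time linear in the size of the graph \cite{ouu}, but that size can be $\Theta(n^2)$ here.
Our product formula is the elimination recursion for chordal graphs that appears in Radchenko and Rodriguez Villegas \cite{rv}; what we add is its fast evaluation and maintenance in a tree metric.
The approximation algorithm is in the spirit of net-and-prune \cite{hr}.
The algorithm for paths combines nested dissection \cite{lrt,ms} with batched updates of a matrix inverse \cite{san}.

Polynomial lower bounds have customarily been derived from the Strong Exponential Time Hypothesis, but refutations of it were announced in October 2026 (see \cite{chu,mit} for accounts).
We do not use that hypothesis.
Following Abboud et al.\ \cite{ahvw,ab}, we reduce from unrestricted formulas.
We know of no $2^{(1-\delta)m}$-time algorithm even for deciding the satisfiability of all polynomial-size formulas.
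A deterministic one on a word RAM would imply that $\mathsf{NEXP}$ lacks polynomial-size formulas \cite{wil,ahvw}.

\section{The stochastic closest-pair problems}
Let $\pi_a$ be the existence probability of $a\in S$; points may coincide.
By \cite[Theorem~1]{xl}, in $O(t+n\log n)$ time we can replace the input by a weighted tree $T$ with $O(n)$ vertices that has every point at a vertex and preserves their distances.
We root $T$ arbitrarily and write $\dep(v)$ for the distance from $v$ to the root.

Two points \textit{conflict} at a threshold $\ell>0$ if their distance is less than $\ell$.
A set without conflicts is \textit{$\ell$-legal}.
Give each point the \textit{weight} $w_a=\pi_a/(1-\pi_a)$, and put
\[
Z(\ell)=\sum_{I\subseteq S\ \ell\text{-legal}}\ \prod_{a\in I}w_a,\qquad
\Lambda=\prod_{a\in S}(1+w_a),\qquad W=\sum_{a\in S}w_a .
\]
The realization equals $I$ with probability $\Lambda^{-1}\prod_{a\in I}w_a$.
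Therefore
\begin{equation}\label{eq:basic}
C_{\ge\ell}(S)=\frac{Z(\ell)}{\Lambda}-\frac{1+W}{\Lambda},\qquad
\E[\kappa(S)]=\int_0^\infty C_{\ge\ell}(S)\,d\ell .
\end{equation}

If some points have probability $1$, we give them a common weight $\xi$ and let $\xi\to\infty$.
The two ratios in \eqref{eq:basic} are polynomials in the probabilities, so they converge to the correct values.
Whenever our algorithms use weights, they obtain such ratios by adding, multiplying and dividing nonnegative quantities, and they never branch on a weight.
It thus suffices to store the leading term $c\,\xi^k$ of each quantity, at constant cost per operation.
From now on we assume that the weights are finite.

\subsection{Computing the threshold probability}\label{sec:threshold}
We first write $Z(\ell)$ as a product of $n$ factors, and then compute the factors in $O(\log n)$ amortized time each.

\subsubsection{A product formula}
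Let $\prec$ order the points from deepest to shallowest, with ties broken arbitrarily.
Let $\varGamma(a)$ be the set of points $b\prec a$ that conflict with $a$.
Define, in $\prec$-order,
\begin{equation}\label{eq:rec}
\rho_a=\prod_{b\in\varGamma(a)}r_b,\qquad r_a=1+\frac{w_a}{\rho_a}.
\end{equation}
Note that $r_a\ge1$, so we may divide by these numbers.

\begin{lemma}\label{lem:product}
We have $Z(\ell)=\prod_{a\in S}r_a$.
\end{lemma}

\subsubsection{Evaluating the formula}
By inserting edges of length zero, assume that $T$ has maximum degree $3$ and at most one point at each vertex.
Such a tree has an edge whose removal leaves at most $3/4$ of the vertices on either side.
Remove this edge and recurse on both parts.
When an edge $e$ splits a component, let $U_e$ be the set of points in the upper part and $D_e$ the set of points in the lower part.
Every point belongs to $O(\log n)$ of these sets.
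For every pair of points, exactly one edge $e$ has one of them in $U_e$ and the other in $D_e$.

Write $D_e=\{y_1\prec\dots\prec y_k\}$ and let $v$ be the lower endpoint of $e$.
For $x\in U_e$, the distance
\[
\dist(x,y_j)=\dist(x,v)+\dep(y_j)-\dep(v)
\]
is non-increasing in $j$.
Hence there is an integer $\nu_e(x)\in[0,k]$ such that $x$ conflicts with $y_j$ exactly when $j>\nu_e(x)$.

\begin{lemma}\label{lem:pointers}
The decomposition and all the numbers $\nu_e(x)$ can be computed in $O(n\log n)$ time.
\end{lemma}

We process the points in $\prec$-order.
For each edge $e$ we maintain the number $i_e$ of processed points of $D_e$, the prefix products $P_e[j]=r_{y_1}\cdots r_{y_j}$ for $0\le j\le i_e$, an array $B_e[1..k+1]$, and a number $Q_e$.
Initially $Q_e$ and all entries of $B_e$ are $1$.
The product $\rho_a$ has one factor for each $e$ with $a\in U_e\cup D_e$, contributed by the points of $\varGamma(a)$ on the other side of $e$.
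We find this factor as follows.
\begin{itemize}
\item Suppose $a\in U_e$, and let $\nu=\nu_e(a)$.
The contributing points are the $y_j$ with $\nu<j\le i_e$, so the factor is $P_e[i_e]/P_e[\min\{\nu,i_e\}]$.
Once $r_a$ is known, we multiply $B_e[\max\{\nu,i_e\}+1]$ by $r_a$.
\item Suppose $a=y_j\in D_e$.
We multiply $Q_e$ by $B_e[j]$ and take the new $Q_e$ as the factor.
Once $r_a$ is known, we set $P_e[j]=P_e[j-1]\,r_a$ and $i_e=j$.
\end{itemize}
To justify the second case, note that no entry $B_e[j']$ changes after $y_{j'}$ is processed.
So $Q_e=B_e[1]\cdots B_e[j]$ at this moment.
A point $x\in U_e$ has contributed $r_x$ to one of these entries exactly when $x\prec y_j$ and $\nu_e(x)<j$, that is, when $x\in\varGamma(y_j)$.
Each factor costs constant time, so all the $r_a$ are found in $O(n\log n)$ time.

For a matching lower bound we use Ben-Or's theorem \cite{benor}: an algebraic computation tree deciding a subset of $\mathbb R^n$ with $c$ connected components has depth $\Omega(\log c-n)$.
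Place $n$ points of probability $1$ on a single edge of length $n$.
Then $C_{\ge1}(S)=1$ exactly when all gaps are at least $1$, and the set of such inputs has $n!$ components.
Also, with two points of probability $1$ at the ends of a path, every edge length must be read.
We have proved the following.

\begin{theorem}\label{thm:threshold}
For $n$ stochastic points in a tree space with $t$ vertices and any $\ell>0$, the probability $C_{\ge\ell}(S)$ can be computed in $O(t+n\log n)$ time.
This is optimal in the algebraic computation tree model.
\end{theorem}

\subsection{Computing the expected closest-pair distance}
The function $Z$ is constant on $(\ell,\ell']$ whenever no pairwise distance lies in $(\ell,\ell')$.
So $O(n^2)$ values of $Z$ determine the distribution of $\kappa(S)$.
We obtain them by introducing the conflicts one at a time.

\subsubsection{An $O(t+n^3)$-time algorithm}
A new conflict can change many of the numbers $r_x$.
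However, the conflicts among the affected points have the simple structure that one sees on a line.

\begin{lemma}\label{lem:affected}
Fix $\ell>0$ and $a\in S$.
Let $\sigma(x)=\dist(x,a)-\dep(a)$ and $R=\{x\succeq a:\dep(x)+\sigma(x)<\ell\}$.
If $y\in R$ and $x\succ y$, then $x$ conflicts with $y$ if and only if $\dep(y)+\sigma(x)<\ell$, and in that case $x\in R$.
\end{lemma}

In $O(n^2\log n)$ time, compute all pairwise distances and, for each $a$, sort $S$ by distance from $a$.
We maintain the solution $(\rho_x,r_x)_{x\in S}$ of \eqref{eq:rec} while the sets $\varGamma(x)$ grow.
Initially $\varGamma(x)$ consists of the earlier points at distance zero from $x$, and we solve \eqref{eq:rec} directly.
We then go through the remaining pairs $b\prec a$ by increasing distance, breaking ties by the $\prec$-order of $a$, and insert $b$ into $\varGamma(a)$.
After the last pair at a given distance, Lemma~\ref{lem:product} yields the next value of $Z$.

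Consider the insertion of a pair $b\prec a$ at distance $\ell$.
By the tie-breaking rule, every $x\succ a$ currently has $\varGamma(x)=\{y\prec x:\dist(x,y)<\ell\}$.
Let $R=\{y_1\prec\dots\prec y_k\}$ be as in Lemma~\ref{lem:affected}, so that $y_1=a$.
If $x\notin R$, then $\varGamma(x)$ does not change and contains no point of $R$.
By induction along $\prec$, the values of such points stay the same.

For $i>1$, the lemma gives
\[
\varGamma(y_i)\cap R=\{y_j:\nu_i<j<i\},\qquad\text{where }\nu_i=|\{j:\dep(y_j)\ge\ell-\sigma(y_i)\}|.
\]
All the $\nu_i$ are found in $O(n)$ time by merging $R$ sorted by depth with $R$ sorted by distance from $a$.
Denote the new values by primes, and let $P_i=\prod_{j\le i}r'_{y_j}/r_{y_j}$.
Then
\[
\rho'_{y_1}=\rho_{y_1}r_b,\qquad
\rho'_{y_i}=\rho_{y_i}\,\frac{P_{i-1}}{P_{\min\{\nu_i,\,i-1\}}}\quad(i>1).
\]
Thus $\rho'_{y_i}$, $r'_{y_i}$ and $P_i$ can be computed for $i=1,\dots,k$ in constant time each.
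An insertion costs $O(n)$ time, and there are $O(n^2)$ insertions.

\begin{theorem}\label{thm:exact}
For $n$ stochastic points in a tree space with $t$ vertices, the distribution of $\kappa(S)$, and hence $\E[\kappa(S)]$, can be computed in $O(t+n^3)$ time.
\end{theorem}

\subsubsection{Improving the runtime on a path}
Fix $\omega>2$ such that $k\times k$ matrices can be multiplied, and hence triangular ones inverted, in $O(k^\omega)$ time.
One may take $\omega=2.376$ \cite{cw}.
Here we work with the probabilities directly.

Let the points have coordinates $x_1\le\dots\le x_n$ and probabilities $\pi_1,\dots,\pi_n$.
Let $p(i)$ be the number of $j<i$ with $x_i-x_j\ge\ell$.
The probability $f_i$ that the realization of the first $i$ points is $\ell$-legal satisfies $f_0=1$ and
\[
f_i=(1-\pi_i)f_{i-1}+\pi_i\prod_{p(i)<j<i}(1-\pi_j)\cdot f_{p(i)}.
\]
We tabulate all possible coefficients in $O(n^2)$ time.
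If $A$ is the strictly lower triangular matrix of this recurrence, then $f_n$ is the $(n,0)$ entry of $(I-A)^{-1}$.
Subtracting from $f_n$ the probability that at most one point appears gives $C_{\ge\ell}(S)$.

Start with $p(i)=i-1$.
Go through the pairs $j<i$ by increasing distance, breaking ties by increasing $i$ and then by decreasing $j$.
The \textit{event} $(j,i)$ lowers $p(i)$ from $j$ to $j-1$ and changes at most two entries of $A$.
For $j<i$, the event $(j,i)$ precedes $(j,i+1)$, so $p$ is non-decreasing at all times.
It suffices to compute $f_n$ after every event.

\begin{lemma}\label{lem:planar}
If $p$ is non-decreasing and $0\le p(i)<i$, then the graph on $\{0,\dots,n\}$ with arcs $i\to i-1$ and $i\to p(i)$ is planar.
Moreover, for any set $X$ of $O(\sqrt n)$ indices, the $X\times X$ submatrix of $(I-A)^{-1}$ can be computed in $n^{\omega/2}\log^{O(1)}n$ time.
\end{lemma}

Divide the events into $O(n^{3/2})$ batches of at most $\sqrt n$ consecutive events.
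For a sequence of events, let $X$ consist of $0$, $n$, and the row and column indices of the entries that they change.
Let $G$ be the $X\times X$ submatrix of $(I-A)^{-1}$ before the first of them.
For a whole batch, Lemma~\ref{lem:planar} provides $G$.

If $A$ changes by a strictly lower triangular matrix $\Delta$ supported on $X\times X$, then $G$ becomes $(I-G\Delta)^{-1}G$.
So we can process $k$ events by recursing on the first half with the appropriate submatrix of $G$, applying their total change in $O(k^\omega)$ time, and recursing on the second half.
This takes $O(k^\omega)$ time altogether.
Each batch therefore costs $n^{\omega/2}\log^{O(1)}n$ time.

\begin{theorem}\label{thm:path}
If the tree space is a path, the distribution of $\kappa(S)$, and hence $\E[\kappa(S)]$, can be computed in $O(t)+n^{(3+\omega)/2}\log^{O(1)}n$ time.
In particular, $O(t+n^{2.69})$ time suffices.
\end{theorem}

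\subsection{Approximating the expected closest-pair distance}
The edge lengths may span $\Theta(n)$ different scales, and we cannot afford to look at the whole tree at each of them.
We arrange that an edge is examined at only $O(\log(2/\varepsilon))$ scales on average.
Let $0<\varepsilon\le1$ and $\eta=1/\lceil5/\varepsilon\rceil$.
Here $T$ is the tree with positive edge lengths, without the zero-length edges of Section~\ref{sec:threshold}.

\begin{definition}
A \textbf{clustering} is a partition of the vertices of $T$ into connected subtrees.
The \textbf{top} of a cluster is its shallowest vertex, and its \textbf{weight} is the sum of the weights of its points.
The \textbf{radius} of the clustering is the largest distance from a vertex to the top of its cluster.
The \textbf{quotient tree} is obtained by contracting each cluster to one weighted point, placed at the depth of its top.
We write $\widetilde Z$ for the function $Z$ of the quotient tree.
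\end{definition}

\begin{lemma}\label{lem:quotient}
If the radius is at most $\gamma$, then $Z(\ell+2\gamma)\le\widetilde Z(\ell)\le Z(\ell-2\gamma)$ for all $\ell>2\gamma$.
\end{lemma}

We construct a step function $\widehat Z$ that approximates $Z$.
Throughout, we maintain a clustering and the product $\Pi$ of $1+w_C$ over its clusters $C$, where $w_C$ is the weight of $C$.
Initially the clusters are single vertices.
Let $\lambda$ be the shortest edge length (if there is no edge, the answer is $0$), and set $\widehat Z=\Pi=Z$ on $(0,\lambda]$.

The algorithm now runs in phases.
A phase of \textit{scale} $\lambda$ begins with radius at most $\eta\lambda/4$.
An edge of $T$ is \textit{live} if it joins different clusters and has length less than $5\lambda$.
A live edge is \textit{short} if its length is at most $\eta\lambda/2$.
The phase has three steps.
\begin{enumerate}
\item The short edges form a rooted forest on the clusters.
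Contract either all its edges on even levels or all those on odd levels, whichever are more numerous.
Each new cluster is an old cluster together with some of its children.
The radius is now at most $\eta\lambda/4+\eta\lambda/2+\eta\lambda/4=\eta\lambda$.
\item For $i=1,\dots,3/\eta$, set $\widehat Z=\widetilde Z(\lambda+(i+2)\eta\lambda)$ on the interval $(\lambda+(i-1)\eta\lambda,\ \lambda+i\eta\lambda]$.
This defines $\widehat Z$ on $(\lambda,4\lambda]$.
\item If a live edge remains, the next scale is $4\lambda$.
Otherwise, let $\lambda'\ge5\lambda$ be the least length of an edge between clusters, or $\infty$ if there is none.
Set $\widehat Z=\Pi$ on $(4\lambda,\lambda']$.
The next scale is $\lambda'$, and we stop if $\lambda'=\infty$.
\end{enumerate}
The scale grows by a factor of at least $4$, so the next phase begins with the required radius.

In Step~3, at a threshold in $(4\lambda,\lambda']$, two points conflict exactly when they share a cluster.
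So $\widehat Z=Z$ there.
For $\ell$ in the $i$th interval of Step~2, Lemma~\ref{lem:quotient} and the monotonicity of $Z$ give
\[
Z((1+5\eta)\ell)\le Z(\lambda+(i+4)\eta\lambda)\le\widehat Z(\ell)\le Z(\lambda+i\eta\lambda)\le Z(\ell).
\]
Hence $Z((1+\varepsilon)\ell)\le\widehat Z(\ell)\le Z(\ell)$ for all $\ell>0$.
By \eqref{eq:basic}, the number $E=\Lambda^{-1}\int_0^\infty(\widehat Z(\ell)-1-W)\,d\ell$ satisfies $E\le\E[\kappa(S)]\le(1+\varepsilon)E$.
The integrand vanishes on the last interval, where $\Pi=1+W$.

\begin{lemma}\label{lem:phases}
A phase that begins with $k$ live edges takes $O(\eta^{-1}k\log n)$ time.
The sum of $k$ over all phases is $O(n\log(1/\eta))$.
\end{lemma}

For the lower bound, observe that points of probability $1$ on one edge have $\E[\kappa(S)]>0$ exactly when they are distinct.
Any multiplicative approximation decides this, so the argument for Theorem~\ref{thm:threshold} applies again.

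\begin{theorem}\label{thm:approx}
For $n$ stochastic points in a tree space with $t$ vertices, a $(1+\varepsilon)$-approximation of $\E[\kappa(S)]$ can be computed in $O(t+\varepsilon^{-1}\log(2/\varepsilon)\,n\log n)$ time.
For fixed $\varepsilon$, this is optimal in the algebraic computation tree model.
\end{theorem}

\section{The hardness of the expected closest-pair distance}
Let $\varphi$ be a formula on $m$ variables, given as a tree with $s$ nodes.
Its leaves are variables, and its gates are NANDs with one or two inputs.
Any formula over $\{\wedge,\vee,\neg\}$ can be put in this form with a constant-factor increase in size.
After adding dummy variables, we may assume that $m$ is a positive multiple of $3$.

Set $N=2^{m/3}$ and $K=N^2$.
Split the variables into three equal groups, so that an assignment is a triple $(i,j,k)\in\{0,\dots,N-1\}^3$.
The idea is to let the threshold encode $(i,j)$, through the number $h=iN+j\in[0,K)$, and to let the choice of one point encode $k$.
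The expectation then sums over all $N^3$ assignments, although there are only $O(Ns)$ points.

\subsection{Evaluating a formula with signed weights}
For now each point $p$ has a weight $c_p\in\{-1,0,1\}$, and $Z_c$ denotes the function $Z$ with these weights.
Set
\[
Y_0=(2Ns+1)K,\qquad Y=Y_0+K,\qquad L=20Y.
\]
The points are grouped into \textit{layers}, and the layers form a rooted tree.
Each layer occupies one edge of length $L$, and the edges of its children hang from the lower end of that edge.
The \textit{anchor} of a layer lies $3L/4$ below the upper end of its edge.
A point $p$ of the layer lies at signed distance $y_p$ below the anchor, where the \textit{offset} $y_p$ is an integer in $[-Y,Y]$.

The anchors of a parent and a child are $L$ apart, and any other two anchors are at least $3L/2$ apart.
So at the threshold $L+h$ the conflicts are exactly the following.
\begin{itemize}
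\item Any two points of the same layer conflict.
\item A point $p$ conflicts with a point $q$ of a child layer if and only if $y_q<y_p+h$.
\end{itemize}
Fix $h$.
For a layer $g$, consider the legal subsets of $g$ and its descendants that contain no point of $g$ with offset less than $y$.
Let $F_g(y)$ be the sum, over these subsets, of the product of their weights.
Let $G_g$ be the product of the functions $F_{g'}$ over the children $g'$ of $g$, with $G_g\equiv1$ if there are none.
Distinguishing cases by the point chosen in $g$, if any, we get
\begin{equation}\label{eq:layer}
F_g(y)=G_g(-\infty)+\sum_{p\in g,\ y_p\ge y}c_p\,G_g(y_p+h).
\end{equation}

\begin{definition}
A \textbf{bracket} $J=(u,v]$ with coefficient $c_J$ is a pair of points in one layer $g$: one of weight $c_J$ at offset $v$, and one of weight $-c_J$ at offset $u$.
It \textbf{reads} the value $\xi_J$ if $G_g(u+h)=G_g(v+h)=\xi_J$.
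\end{definition}
Suppose that $G_g(-\infty)=1$ and that $g$ consists of brackets, each of which reads a value.
Then \eqref{eq:layer} becomes
\begin{equation}\label{eq:bracket}
F_g(y)=1+\sum_{J\ni y}c_J\,\xi_J,\qquad\text{and in particular }F_g(-\infty)=1.
\end{equation}

For $0\le k<N$ and $1\le e\le s$, let $X_k=(2k+1)sK$ and define the \textit{slot} $J_{e,k}=(X_k-eK,\ X_k+eK]$.
For fixed $e$, the slots are disjoint and lie in $(0,Y_0-K]$.
We create one layer for each node $g$ of $\varphi$, with the same parent--child relation.
Let $e$ be the level of $g$, where the root has level $1$.
\begin{enumerate}
\item If $g$ is a gate, its layer has the brackets $J_{e,k}$ for all $k$, with coefficient $-1$.
\item If $g$ is a variable of the third group, its layer has the brackets $J_{e,k}$, with coefficient $-1$, for those $k$ that make the variable false.
\item If $g$ is a variable of the first or second group, write its value as $1-\alpha_i\beta_j$.
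Here $\alpha,\beta\in\{0,1\}^N$, and one of them is the all-ones vector.
The layer has the brackets $(-Y_0-zN,\ Y_0-zN]$ with coefficient $-\alpha_z$, for $0\le z<N$.
It also receives an auxiliary child layer.
That layer has the bracket $(-Y,Y]$ with coefficient $-1$ and, for both signs and $0\le z<N$, the bracket $(\pm Y_0+z-1,\ \pm Y_0+z]$ with coefficient $\beta_z$.
\end{enumerate}

\begin{lemma}\label{lem:formula}
Let $h=iN+j$, and let $g$ be a node of $\varphi$ at level $e$.
Then $F_g(-\infty)=1$, and for every integer $y\in J_{e,k}$, the number $F_g(y)$ is the value of $g$ under the assignment $(i,j,k)$.
\end{lemma}

Finally, above the root of $\varphi$ we put one more layer, with a point of weight $1$ at each offset $X_k$.
Since $X_k+h\in J_{1,k}$, applying \eqref{eq:layer} to this layer gives $Z_c(L+h)=1+\sum_k\varphi(i,j,k)$.
Writing $\#\varphi$ for the number of satisfying assignments, we obtain
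\begin{equation}\label{eq:count}
\sum_{h=0}^{K-1}Z_c(L+h)=N^2+\#\varphi .
\end{equation}
The construction has at most $D=2s+1$ layers and $n_0=O(Ns)$ points.

\subsection{From signed weights to probabilities}
It remains to remove the negative weights and to isolate the thresholds that occur in \eqref{eq:count}.

\begin{theorem}\label{thm:hard}
Computing $\#\varphi$ reduces, in $2^{m/3}(s+m)^{O(1)}$ time, to approximating $\E[\kappa(S)]$ within a factor $1+\varepsilon$ on two instances with
\[
n=O(2^{m/3}s),\qquad t=O(s),\qquad \log(1/\varepsilon)=O(s(m+\log s)).
\]
The edge lengths and positions are integers, and the probabilities are rationals, all with $O(m+\log s)$ bits.
\end{theorem}
\textit{Proof.}
Let $M=\max\{4n_0,2N^3\}$.
Give each point the positive weight $w_p=(M+c_p)/(M^2+1)$, that is, the probability $w_p/(1+w_p)$.
Let $Z$ and $\Lambda$ refer to these weights.
Since $w_p\le2/M$, we have $\Lambda<2$.
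An $(L+h)$-legal set has at most one point in each layer, so
\[
\Psi=(M^2+1)^D\sum_{h=0}^{K-1}Z(L+h)
=\sum_{h=0}^{K-1}\ \sum_{I\ (L+h)\text{-legal}}(M^2+1)^{D-|I|}\prod_{p\in I}(M+c_p)
\]
is an integer.
By \eqref{eq:count}, we have $\Psi\equiv N^2+\#\varphi\pmod M$.
As $N^2+\#\varphi<M$, the number $\Psi$ determines $\#\varphi$.

For $0<\tau<2L$, form an instance $S_\tau$ as follows.
Attach an edge of length $4L$ to the root, and place on it two points of probability $1$, at distances $2L$ and $2L+\tau$ from the root.
They are $\tau$ apart, and each is farther than $\tau$ from all the old points.
Thus $C_{\ge\ell}(S_\tau)$ equals $Z(\ell)/\Lambda$ for $0<\ell\le\tau$ and vanishes for $\ell>\tau$.
All distances are integers, so $Z$ is constant on each interval $(L+h-1,L+h]$.
It follows that
\[
\Psi=(M^2+1)^D\,\Lambda\,\bigl(\E[\kappa(S_{L+K-1})]-\E[\kappa(S_{L-1})]\bigr).
\]
Both expectations are at most $2L$.
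If they and $\Lambda$ are known with relative error $\varepsilon$, then $\Psi$ is known with additive error $O(\varepsilon L(M^2+1)^D)$.
This is below $1/2$ for some $\varepsilon$ with $\log(1/\varepsilon)=O(D\log M+\log L)=O(s(m+\log s))$, and then rounding recovers $\Psi$.
Building the instances and computing $\Lambda$ to this precision take $N(s+m)^{O(1)}$ time.
\hfill$\Box$
\smallskip

The reduction uses only numbers with $(s+m)^{O(1)}$ bits, so it is valid on both the word RAM and the real RAM.
Substituting its parameters gives the following in either model.

\begin{corollary}\label{cor:hard}
Let $0<\delta\le2$.
Suppose that $\E[\kappa(S)]$ can be computed exactly in $n^{3-\delta}t^{O(1)}$ time, or within a factor $1+\varepsilon$ in $n^{3-\delta}(t+\log(1/\varepsilon))^{O(1)}$ time.
Then the satisfying assignments of every formula with $m$ variables and size $s$ can be counted in $2^{(1-\delta/3)m}(s+m)^{O(1)}$ time.
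\end{corollary}

\appendix
\section{Missing proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:product}}
We use induction on $|S|$, the empty case being trivial.
Let $b$ be the first point under $\prec$, so that $r_b=1+w_b$.
For any other points $x$ and $y$, the four-point condition of tree metrics, applied to $x$, $y$, $b$ and the root, reads
\[
\dist(x,y)+\dep(b)\le\max\{\dist(x,b)+\dep(y),\ \dist(y,b)+\dep(x)\}.
\]
Since $b$ is deepest, $\dist(x,y)\le\max\{\dist(x,b),\dist(y,b)\}$.
So the points that conflict with $b$ also conflict with one another, and a legal set $I\subseteq S\setminus\{b\}$ contains at most one of them.

If $I$ contains none, then $I$ and $I\cup\{b\}$ together contribute $r_b\prod_{a\in I}w_a$ to $Z(\ell)$.
If it contains one, then $I\cup\{b\}$ is illegal and the contribution is $\prod_{a\in I}w_a$.
Now delete $b$ and divide by $r_b$ the weight of each point that conflicts with it.
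By the two cases above, this divides $Z(\ell)$ by $r_b$.
It leaves the numbers $r_a$, $a\ne b$, defined by \eqref{eq:rec} unchanged.
The induction hypothesis completes the proof.

\subsection{Proof of Lemma~\ref{lem:pointers}}
A splitting edge is found in linear time from the subtree sizes, so the decomposition takes $O(n\log n)$ time.
Within the same time we distribute the $\prec$-sorted list of points to the sets $D_e$.

Working bottom-up in the decomposition, we sort each of $U_e$ and $D_e$ by distance to the endpoint of $e$ on its own side.
(A similar procedure appears in \cite{gkmw}.)
Suppose these lists are known for all edges inside a component $H$.
We claim that the points of $H$ can then be sorted by distance to any vertex $z$ of $H$ in $O(|H|)$ time.
First compute the distances from $z$ by a traversal.
Of the two parts of $H$, the one not containing $z$ has a stored list, and that list is already sorted by distance to $z$.
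Sort the other part recursively and merge.
The sizes in this recursion decrease geometrically, which proves the claim.

Hence the two lists for $e$ cost time linear in the size of the component that $e$ splits.
One simultaneous scan of the sorted lists of $U_e$ and $D_e$ then gives all the $\nu_e(x)$.
The sizes of the components sum to $O(n\log n)$.

\subsection{Proof of Lemma~\ref{lem:affected}}
Let $\mu(u,v)$ be the depth of the lowest common ancestor of $u$ and $v$.
Then $\dist(u,v)=\dep(u)+\dep(v)-2\mu(u,v)$, and in particular $\sigma(x)=\dep(x)-2\mu(x,a)$.
Put $\theta=(\dep(x)+\dep(y)-\ell)/2$.
The points $x$ and $y$ conflict exactly when $\mu(x,y)>\theta$.
The inequality $\dep(y)+\sigma(x)<\ell$ holds exactly when $\mu(x,a)>\theta$.

Since $y\in R$ and $\dep(x)\le\dep(y)$, we have $\mu(y,a)>\dep(y)-\ell/2\ge\theta$.
In any rooted tree,
\[
\mu(x,y)\ge\min\{\mu(x,a),\mu(y,a)\},\qquad \mu(x,a)\ge\min\{\mu(x,y),\mu(y,a)\}.
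\]
So the two conditions are equivalent.
When they hold, $\dep(x)+\sigma(x)\le\dep(y)+\sigma(x)<\ell$, and hence $x\in R$.

\subsection{Proof of Lemma~\ref{lem:planar}}
We draw the vertices in order, keeping the cycle $p(i),p(i)+1,\dots,i$ as the boundary of a face.
This cycle may consist of two parallel arcs, as it does for $i=1$.
Both $i$ and $p(i+1)$ lie on it.
Place $i+1$ inside the face and join it to these vertices.
One of the two resulting faces is bounded by $p(i+1),\dots,i+1$.
This proves planarity.

An entry of $(I-A)^{-1}$ is the total weight of the directed paths between two vertices, where the weight of a path is the product of the weights of its arcs.
We compute these sums by nested dissection.
A \textit{piece} is a set $H$ of arcs, with their endpoints and a set $X_H$ of marked vertices.
The first piece is the whole graph, with $X$ marked.

Suppose $H$ has more than a suitable constant number of vertices.
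The planar separator theorem \cite{lt} gives, in linear time, a set $Y_H$ of $O(\sqrt{|H|})$ vertices and a partition of the arcs into two pieces that share only vertices of $Y_H$.
Each of them has at most $3/4$ of the vertices of $H$.
In each, we mark the vertices of $X_H\cup Y_H$ that it contains, and recurse.
There are $O(\log n)$ levels.

Let $M^H$ be the $X_H\times X_H$ matrix of total weights of the nonempty paths in $H$ with no marked interior vertex.
A path with no interior vertex in $X_H\cup Y_H$ stays inside one child of $H$.
So if $M$ is the sum of the matrices of the two children, padded with zeros, and $V=Y_H\setminus X_H$, then
\[
M^H=M_{X_H,X_H}+M_{X_H,V}\,(I-M_{V,V})^{-1}M_{V,X_H}.
\]
This costs $O((|X_H|+|Y_H|)^\omega)$ time.
For the first piece, $(I-M^H)^{-1}$ is the required submatrix.

To bound the cost, label each marked vertex of a piece with the most recent ancestor whose separator contains it, or with $X$ if there is none.
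A piece has $O(\log n)$ different labels.
A vertex outside the current separator passes to only one child.
So, among the pieces of one level, a given vertex carries a given label at most twice.
By convexity, one level therefore costs
\[
O(n)+\Bigl(|X|^\omega+\sum_H|Y_H|^\omega\Bigr)\log^{O(1)}n,
\]
where the sum is over all pieces.
The pieces of a level have disjoint arc sets and $\omega/2>1$, so this sum is $O(n^{\omega/2}\log n)$.
Adding up the levels proves the lemma.

\subsection{Proof of Lemma~\ref{lem:quotient}}
Let $\widetilde{\dist}(x,y)$ be the distance in the quotient tree between the clusters of $x$ and $y$.
Clusters are connected, so the lowest common ancestor of these two clusters is the cluster of the lowest common ancestor $z$ of $x$ and $y$.
Thus $\widetilde{\dist}(x,y)$ arises from $\dep(x)+\dep(y)-2\dep(z)$ by decreasing each of the three depths by at most $\gamma$.
It follows that $|\widetilde{\dist}(x,y)-\dist(x,y)|\le2\gamma$.

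Expanding the cluster weights shows that $\widetilde Z(\ell)$ is the total weight of the subsets of $S$ that are $\ell$-legal under $\widetilde{\dist}$.
These subsets include all $(\ell+2\gamma)$-legal sets, and each of them is $(\ell-2\gamma)$-legal.
The weights are nonnegative, so the lemma follows.

\subsection{Proof of Lemma~\ref{lem:phases}}
We sort the edges by length once, keep the live edges in a list, and store the clusters with their tops and weights in a union--find structure.
Every phase begins with $k\ge1$ live edges.
Updating the list, building the forest of live edges, and carrying out Steps~1 and~3 take $O(k\log n)$ time.

The thresholds used in Step~2 are at most $4\lambda+2\eta\lambda\le5\lambda$.
An edge of the quotient tree is at least as long as the corresponding edge of $T$, so no conflict crosses an edge that is not live.
Hence $\widetilde Z$ is a product over the components of the forest of live edges.
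The components with at least one edge contain at most $2k$ clusters in total, and Section~\ref{sec:threshold} evaluates them in $O(k\log n)$ time.
The isolated clusters together contribute $\Pi$ divided by the factors $1+w_C$ of the other clusters.
There are $3/\eta$ thresholds, which proves the first claim.

Step~1 contracts at least half of the short edges, and no edge is contracted twice.
So the numbers of short edges sum to $O(n)$ over all phases.
An edge of length $x$ is live but not short only when $x/5<\lambda<2x/\eta$.
This happens in $O(\log(1/\eta))$ phases, which proves the second claim.

\subsection{Proof of Lemma~\ref{lem:formula}}
We proceed from the leaves of $\varphi$ upward.
In each case we check that every bracket reads a value, and apply \eqref{eq:bracket}.

If $g$ is a variable of the third group, then $G_g\equiv1$ and all brackets read $1$.
So on $J_{e,k}$, the function $F_g$ is $0$ if $k$ makes the variable false and $1$ otherwise.

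Let $g$ be a variable of the first or second group, and let $g'$ be its auxiliary layer.
Extend $\beta$ by zero to all integer indices.
All brackets of $g'$ read $1$.
Hence $F_{g'}(-\infty)=1$, and $F_{g'}(\pm Y_0+z)=1-1+\beta_z=\beta_z$ for every integer $z$ with $|z|<K$.
For $0\le z<N$ we have $|h-zN|<K$, so the bracket of $g$ with index $z$ reads $\beta_{h-zN}$.
This value is $\beta_j$ if $z=i$ and $0$ otherwise.
Every bracket of $g$ contains $(0,Y_0-K]$, and hence every slot.
Therefore $F_g=1-\alpha_i\beta_j$ on all slots.

Finally, let $g$ be a gate.
By induction, $G_g(-\infty)=1$.
Since $0\le h<K$, both endpoints of $J_{e,k}$ lie in $J_{e+1,k}$ after being increased by $h$.
So, again by induction, the bracket $J_{e,k}$ reads the product of the values of the inputs of $g$ under $(i,j,k)$.
The slots are disjoint, so on $J_{e,k}$ the function $F_g$ equals one minus this product, which is the value of the NAND gate.

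\end{document}
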